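# Free products and the Hurwitz stabilizers of elliptic fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a,b$ be the standard generators of the braid group $\mathrm{Br}_3$. We prove that, for every $n\ge2$, the Hurwitz stabilizer of the $n$-tuple $(a,b,a,b,\dots)$ is generated by $n-2$ half twists and the cube of a half twist. This confirms a description proposed by Lönne. It follows that every braid preserving the monodromy of an elliptic Lefschetz fibration over the sphere comes from a loop of algebraic surfaces. We also prove that the group of these braids is finitely presented, as is the Hurwitz stabilizer of any tuple of conjugates of $a$.

## 1 Introduction

An elliptic Lefschetz fibration over a disc or a sphere is encoded by a tuple of Dehn twists of the torus, up to the Hurwitz action of a braid group. The orbits of this action are well understood, by work of Livné and Moishezon [Mo] and of Orevkov [Or1, Or2]. Much less is known about the stabilizers, which record the symmetries of the fibration.

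Lönne computed the subgroup of the stabilizer that comes from algebraic families [Lö1]. He proposed that it is the whole stabilizer, and proved this for alternating tuples of length at most $6$ [Lö2]. A closed elliptic surface needs at least $12$ entries. In that case the stabilizer has infinite index [Ja], and to our knowledge it was not known to be finitely generated.

### 1.1 Main results

Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of $\mathrm{Br}_n$, and put $x_i=\sigma_i^{-1}\sigma_{i+1}\sigma_i$. Let $a,b$ be the standard generators of $\mathrm{Br}_3$, or their images in $\mathrm{SL}_2(\mathbb Z)$.

**Theorem 5.4.** For every $n\ge2$, the Hurwitz stabilizer of the $n$-tuple $(a,b,a,b,\dots)$ is generated by $\sigma_1^3,x_1,\dots,x_{n-2}$.

Lönne's subgroup is generated by the band generators $\sigma_{ij}$ with $i\equiv j\pmod 2$ and the cubes of the others. It fixes the tuple and contains the elements above, so it is the whole stabilizer.

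Let $\pi$ be a relatively minimal elliptic Lefschetz fibration over $S^2$, with a nonempty set $P$ of critical values. Its group $\mathrm{Br}(\pi)$ of *liftable braids* consists of the mapping classes of $(S^2,P)$ that preserve the monodromy up to conjugation.

**Theorem 5.5.** The Hurwitz stabilizer of every tuple of conjugates of $a$ is finitely presented. So is $\mathrm{Br}(\pi)$, for every $\pi$ as above.

We deduce from Theorem 5.4 that every liftable braid is the monodromy of a loop of Weierstrass fibrations (Proposition 5.7). We also deduce that every matching arc is contracted by an algebraic degeneration (Corollary 5.8). For elliptic surfaces, this solves the problem of recognizing such arcs that goes back to Donaldson [Do].

### 1.2 Techniques used

Our starting point is Resteghini's computation of Hurwitz stabilizers in free products of Coxeter groups [Re, Section 5]. He cuts the punctured disc along curves that separate the two factors. The normal form of the image of a simple loop can then be read from its pieces, and this forces the stabilizer to respect the cut.

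We apply this idea to $\mathrm{PSL}_2(\mathbb Z)=\mathbb Z/2*\mathbb Z/3$. Here a Dehn twist lies in no conjugate of a factor, and a simple loop may have trivial image. As a result there are many cuts, which we call *charts*, and the stabilizer permutes them. Charts are the vertices of a simply connected complex. Those without closed components fall into finitely many orbits, so the main task is to remove closed components, also in one- and two-parameter families. This is possible because all the twists have the same sign: an innermost essential circle must then enclose at least three arcs, and any of them can absorb it.

Charts are tracks in the sense of Stallings and Dunwoody [Du]. Related pictures were used to classify elliptic fibrations in [KMMW], and related complexes were built for maps to free groups in [MP]. The use of generic families of functions follows Hatcher and Thurston [HT].

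### 1.3 Structure of this paper

Section 2 fixes notation and states the results we quote. Section 3 introduces charts and proves that the complex of circle-free charts is connected. Section 4 proves that it is simply connected, which is needed only for Theorem 5.5. Section 5 contains the proofs of the main results and the applications.

## 2 Background

### 2.1 The modular group

Let $G=\mathrm{PSL}_2(\mathbb Z)$, and let
$$a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
A *twist* is a conjugate of $a$. The projections from $\mathrm{Br}_3$ and $\mathrm{SL}_2(\mathbb Z)$ to $G$ are injective on the conjugacy class of $a$, as the exponent sum and the trace show. Hurwitz stabilizers of tuples of twists are therefore the same in the three groups, and we work in $G$.

The group $G$ acts on the Farey tessellation and on its dual trivalent tree $T$. We identify the vertices of $T$ with the Farey triangles. The stabilizer of a triangle has order $3$ and rotates its sides. The triangle $\Delta_0=(0,1,\infty)$ is fixed by $ab$.

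Each $\xi\in\mathbb Q\cup\{\infty\}$ is fixed by exactly one twist $t_\xi$, and $a=t_\infty$, $b=t_0$. The twist $t_\xi$ translates by one edge along the line $\ell_\xi\subset T$ of triangles with vertex $\xi$. If $\xi$ is a vertex of $\Delta$, then $t_\xi$ carries one of the two sides of $\Delta$ at $\xi$ to the other. Since $G$ is transitive on the pairs $(\Delta,\xi)$, the second side is always obtained from the first by rotating $\Delta$ in the same sense.

### 2.2 The Hurwitz action

The group $\mathrm{Br}_n$ acts on $G^n$ by
$$\sigma_i\cdot(\dots,g_i,g_{i+1},\dots)=(\dots,g_ig_{i+1}g_i^{-1},g_i,\dots).$$
Let $S$ be a disc or a sphere with punctures $P_1,\dots,P_n$, and let $S^\circ$ be their complement. A *monodromy* is a homomorphism $\rho:\pi_1(S^\circ)\to G$ that sends each counterclockwise loop around a puncture to a twist. On the sphere we also require $\rho$ to be surjective.

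In the disc, we place the punctures on a line and the base point on $\partial S$. We use the standard generators $f_1,\dots,f_n$ of $\pi_1(S^\circ)$, whose product is the boundary loop. A monodromy is then a tuple of twists $(\rho(f_1),\dots,\rho(f_n))$. We identify $\sigma_i$ with a half twist along the segment $P_iP_{i+1}$, in such a way that $\beta\in\mathrm{Br}_n$ acts by $\rho\mapsto\rho\circ\beta_*^{-1}$.

We write $H(\rho)$ for the group of mapping classes that fix $\rho$ if $S$ is the disc, or its conjugacy class if $S$ is the sphere. An embedded arc between two punctures is a *matching arc* if the twists at its ends agree when compared along it. The half twist along a matching arc lies in $H(\rho)$.

### 2.3 Results that we quote

**Theorem 2.1** ([HW, Proposition 7.2]). Consider the isotopy classes of arcs in a disc from a fixed boundary point to one of $m$ interior points. Let a set of classes span a simplex if they can be made disjoint away from the boundary point. This complex is $(m-2)$-connected.

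**Theorem 2.2** ([Br]). Let a group act cellularly on a simply connected $2$-complex, with finitely many orbits of cells. If the vertex stabilizers are finitely presented and the edge stabilizers are finitely generated, then the group is finitely presented.

**Theorem 2.3** ([Mo]). A fibration $\pi$ as in Section 1.1 has $12d$ singular fibres for some $d\ge1$. In a suitable standard basis its monodromy is $(a,b,\dots,a,b)$.

**Theorem 2.4** ([Or1, Corollary 3]). Any two factorizations of a positive $3$-braid into conjugates of $a$ are Hurwitz equivalent.

## 3 Charts

Throughout Sections 3 and 4 we fix $S$ and $\rho$. Let $\tilde S$ be the universal cover of $S^\circ$. The stabilizer of a lifted puncture is generated by a counterclockwise loop. If its image is $t_\xi$, we call $\xi$ the *cusp* of the lifted puncture.

### 3.1 Charts and saddles

If $S$ is the disc, mark one point of $\partial S$ for each edge of the geodesic from $\Delta_0$ to $\rho(f_1\cdots f_n)\Delta_0$, avoiding the base point.

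A *chart* is a compact $1$-manifold $\Gamma\subset S$ whose endpoints are exactly the punctures and the marked points, together with a labelling of the complementary regions of its preimage in $\tilde S$ by Farey triangles. We require that:

- the labelling is $\rho$-equivariant;
- the two sides of each lifted component carry adjacent triangles;
- in the disc, the labels along the lifted boundary loop are those of the geodesic above.

Each lifted component thus determines a Farey edge. The group $H(\rho)$ acts on isotopy classes of charts. On the sphere, this uses the element of $G$ that conjugates the transformed monodromy back to $\rho$, which is unique because $G$ has trivial centre.

The components of a chart are *circles* and *arcs*. An arc joining two punctures is a *dumbbell*.

**Lemma 3.1.** The regions around a lifted puncture with cusp $\xi$ are labelled by the consecutive triangles of $\ell_\xi$. The cusps at the ends of a lifted dumbbell are the two distinct endpoints of its Farey edge.

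*Proof.* Consecutive regions, in counterclockwise order, have labels $\Delta$ and $t_\xi\Delta$. These are adjacent, so $\Delta$ lies on the axis $\ell_\xi$.

Let a lifted dumbbell have cusps $\xi,\eta$ and labels $\Delta,\Delta'$ on its sides. Both cusps are endpoints of the common side of $\Delta$ and $\Delta'$. Counterclockwise loops around the two ends cross the dumbbell in opposite directions. So, up to exchanging the labels, $t_\xi\Delta=\Delta'$ and $t_\eta\Delta'=\Delta$. As $t_\xi^2$ fixes no triangle, $\xi\ne\eta$. ∎

A *saddle* of $\Gamma$ is an embedded arc $s$ that meets $\Gamma$ exactly in its endpoints, which are interior points of $\Gamma$, and whose lifts join components with the same Farey edge. *Surgery* along $s$ replaces two short intervals of $\Gamma$ by the long sides of a thin band around $s$. The regions that a lifted band connects have the same label, so the result is a chart $\Gamma_s$. The cocore $s^*$ of the band is a saddle of $\Gamma_s$, and surgery along it gives back $\Gamma$.

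A *system* $(\Gamma;s_1,\dots,s_k)$ is a chart with pairwise disjoint saddles. Its *corners* are the $2^k$ charts obtained by surgery along subsets of the saddles. Using cocores, we may take any corner as the base of the system.

A *face* is a component of $S$ cut open along the graph $\Gamma\cup s_1\cup\dots\cup s_k$. Different boundary components of a face lie on different components of this graph together with $\partial S$, since $S$ is planar. Each puncture appears once on the boundary of one face, and is called a *tip* there.

### 3.2 Counting tips

**Lemma 3.2.** Let $R$ be a face disjoint from $\partial S$.

1. The number of tips of $R$ is divisible by $3$.
2. Let $\gamma$ be an embedded arc in $R$ from a point of $\Gamma$ to a different boundary component $B$. If $B$ has a tip, then $\gamma$ can be changed into a saddle within a collar of $B$.

*Proof.* Choose a lift of $R$, with label $\Delta$. Each piece of its boundary determines a side of $\Delta$. Walk along a boundary component with $R$ on the left. The side does not change along $\Gamma$ or along a saddle. At each tip it turns by one step, always in the same sense, by Lemma 3.1 and Section 2.1.

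Therefore $\rho:\pi_1(R)\to\mathrm{Stab}(\Delta)\cong\mathbb Z/3$ sends each boundary component to its number of tips. The boundary components sum to zero in $H_1(R)$, which proves (1). For (2), let $\gamma$ spiral along $B$ past zero, one or two tips before it lands on $\Gamma$. One of these choices gives the required Farey edge. ∎

Suppose that such a face $R$ has boundary components $B_0,\dots,B_m$, and that each of $B_1,\dots,B_m$ has a tip. Let $J\subset B_0$ be an interval or a circle of $\Gamma$. Define a complex $A(R,J)$ as follows. Its vertices are the isotopy classes of saddles in $R$ from $J$ to $B_1\cup\dots\cup B_m$. A set of vertices spans a simplex if they can be made disjoint and end on different $B_i$.

**Lemma 3.3.** If $m\ge2$, then $A(R,J)$ is nonempty and connected. If $m\ge3$ and $J$ is a circle, it is simply connected.

*Proof.* Collapse $B_1,\dots,B_m$ to points, and let $\bar A(J)$ be the analogous complex of all arcs from $J$ to these points. By Lemma 3.2, every vertex of $\bar A(J)$ has a saddle above it. Saddles above the same vertex differ only in a collar. Hence a set of saddles is a simplex exactly when it maps bijectively to a simplex.

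If $J$ is an interval, $\bar A(J)$ is the complex of Theorem 2.1. Two saddles above the same vertex have a common neighbour, so $A(R,J)$ is connected. Connectedness for a circle follows by sliding the initial points into an interval.

Now let $J$ be a circle and $m\ge3$. Cutting along a saddle shows that its link is connected. Saddles above the same vertex have the same link, so one can be exchanged for another in an edge loop without changing its homotopy class. Thus every loop is homotopic into a fixed copy of $\bar A(J)$.

Choose an interval $I\subset J$. Every edge of $\bar A(J)$ lifts to $\bar A(I)$, and two lifts of a vertex differ by a power of the Dehn twist about $J$. An arc and its image under this twist have a common neighbour, and the resulting path projects to an edge followed by its reverse. So every loop in $\bar A(J)$ lifts, up to homotopy, to a loop in $\bar A(I)$. The latter complex is simply connected by Theorem 2.1. ∎

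### 3.3 The complex of charts

A circle is *trivial* if it bounds a disc without punctures, and *essential* otherwise. Deleting all trivial circles gives a *reduced* chart. The *height* of a chart is its number of essential circles.

A surgery is *trivial* if $s$ or $s^*$ joins a trivial circle to another component. A trivial surgery does not change the isotopy class of the reduced chart.

We define a $2$-complex $K$.

- Its vertices are the isotopy classes of reduced charts. Any chart represents a vertex.
- Its oriented edges are the nontrivial surgeries $(\Gamma;s)$, up to isotopy and up to deleting trivial circles whose discs miss $s$. The reverse edge is $(\Gamma_s;s^*)$. A trivial surgery represents a constant path.
- Each system $(\Gamma;s,t)$ gives a closed path through $\Gamma,\Gamma_s,\Gamma_{st},\Gamma_t$. We attach one $2$-cell, called a *square*, along each path so obtained.

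Let $K_c$ be the subcomplex of cells whose vertices all have height at most $c$.

**Lemma 3.4.** An edge that does not increase the height is represented by $(\Gamma;s)$ with $\Gamma$ reduced. It is of one of two kinds:

- *descending*: $s$ joins a circle to another component, and the height drops;
- *level*: $s$ joins two different arcs, or opposite sides of one arc, and the circles are unchanged.

*Proof.* If $s$ joins different components, neither is a trivial circle, and the claim is clear. If $s$ has both ends on one circle, or on one side of one arc, then the surgery splits off a circle. Since the surgery is nontrivial, the circles it produces are essential, so the height increases. In the remaining case the surgery turns one arc into one arc. ∎

We will often use that *a surgery joining an arc to a different component creates no circle*.

**Proposition 3.5.** The complex $K$ is nonempty, connected and simply connected.

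*Proof.* Let $\mathcal M$ be the set of continuous $\rho$-equivariant maps $\varphi:\tilde S\to T$ with the following two properties. On the boundary, $\varphi$ is a fixed parametrization of the prescribed edge path. In polar coordinates near a lifted puncture with cusp $\xi$, it has the form $\ell_\xi(\theta/2\pi+\mathrm{const})$. Since $T$ is a tree, $\mathcal M$ is nonempty and closed under geodesic interpolation. So any two maps are joined by a path, and any loop of maps extends to a disc.

Near the preimage of the edge midpoints, $\varphi$ is locally a real function. We may therefore perturb a compact family to be smooth and generic there, keeping both properties. When the midpoints are regular values, their preimage is a chart, with each region labelled by the nearest vertex of $T$.

Every chart arises in this way. Interpolating between two maps with the same chart does not change the chart. Isotopies, deletions of trivial circles and surgeries are realized by paths of maps. Hence every closed edge path of $K$ is realized by a loop in $\mathcal M$.

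We now use the description of generic families of functions [Ce]. In a one-parameter family, the chart changes by isotopy except at finitely many parameters, where it contains one nondegenerate critical point. An extremum creates or deletes a trivial circle, and a saddle point performs a surgery. So $K$ is connected.

In a two-parameter family there are also finitely many parameters where the chart contains two nondegenerate critical points, or one point with local model $x^3+y^2+\lambda x+\mu=0$. Consider a small loop around such a parameter.

- For two saddle points, it gives the boundary of a square.
- If one of the two points is an extremum, it gives a constant path or an edge followed by its reverse.
- In the cubic model, a trivial circle is born and then merges with the nearby strand, so the path is constant.

Thus every closed edge path is null-homotopic. ∎

### 3.4 Removing circles

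Let $\Gamma$ be reduced of height $c\ge1$. Choose a circle $L$ bounding a disc that contains no other circle, and call this disc the *inside* of $L$. We make this choice depend only on the isotopy class of the union of the circles. It is then the same at both ends of a level edge.

The components inside $L$ are dumbbells, and there are at least three of them by Lemma 3.2. Let $R$ be the face inside $L$, and put $A=A(R,L)$. Its vertices are descending saddles, and it is connected and simply connected by Lemma 3.3.

For a descending or level saddle $s$, let $R_s$ be the face of $(\Gamma;s)$ that is inside $L$ and adjacent to $L$. Put $A(s)=A(R_s,L\setminus s)$.

**Lemma 3.6.** The complex $A(s)$ is defined, nonempty and connected. If the saddles of one of its simplices are added to $(\Gamma;s)$, every corner that uses at least one of them has height less than $c$.

*Proof.* We check that $R_s$ has at least two boundary components away from $L$, and that all such components have tips. If $s$ is outside $L$ or descending, they are the dumbbells that $s$ does not touch. If $s$ joins two dumbbells inside $L$, these form one component with four tips, and a third dumbbell remains. If $s$ joins opposite sides of one dumbbell inside $L$, exactly one tip of that dumbbell lies on $R_s$. Then Lemma 3.2 puts another dumbbell on the boundary of $R_s$. So Lemma 3.3 applies.

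At each corner where it has not yet been used, an added saddle joins an arc to a different component, so it creates no circle. If $s$ is level, or has not been used, the first added saddle destroys $L$. Otherwise $s$ has already lowered the height. ∎

**Proposition 3.7.** The complex $K_0$ is nonempty and connected.

*Proof.* Every vertex $\Gamma$ of height $c\ge1$ has a descending edge, so $K_0$ is nonempty.

All lower neighbours of $\Gamma$ are connected to each other in $K_{c-1}$. Indeed, adjacent vertices $u,u'$ of $A$ give a path $\Gamma_u,\Gamma_{uu'},\Gamma_{u'}$, and $A$ is connected. Any descending $s$ gives a path $\Gamma_s,\Gamma_{su},\Gamma_u$ with $u\in A(s)$.

For a level edge $(\Gamma;s)$, any $u\in A(s)$ gives lower neighbours $\Gamma_u$ and $\Gamma_{su}$ of its two ends, and these differ by one surgery. So a path in $K_c$ with endpoints in $K_{c-1}$ can be replaced by a path in $K_{c-1}$. We conclude by Proposition 3.5 and induction on $c$. ∎

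## 4 Simple connectivity

We fix $c\ge1$ and construct a retraction $K_c\to K_{c-1}$. We keep the notation of Section 3.4.

### 4.1 Two lemmas on squares

**Lemma 4.1.** Suppose that one of the surgeries of a square is trivial and starts at a corner of maximal height. Then the boundary of the square is constant, or is an edge followed by its reverse.

*Proof.* Both ends of that surgery have maximal height. So we may write the square as $(\Gamma;s,t)$, where $\Gamma$ has maximal height and $s$ joins a trivial circle $O$ to another component $X$. Let $E$ be the unpunctured disc bounded by $O$. Exchanging $O$ and $X$ if necessary, we may assume that $X$ is outside $E$.

If $t$ misses $E$, then $(\Gamma_t;s)$ is trivial, and $(\Gamma;t)$ and $(\Gamma_s;t)$ represent the same path.

If $t$ is outside $E$ and has one end on $O$, then $(\Gamma;t)$ is trivial. The surgeries $(\Gamma_s;t)$ and $(\Gamma_t;s)$ represent the same path. It is obtained by deleting the circles in $E$ and joining $s$ to $t$ across $E$.

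Otherwise $t$ lies in $E$ or has both ends on $O$. By maximality of the height, surgery along $t$ produces only trivial circles. All four surgeries are then trivial. ∎

**Lemma 4.2.** Let $\Gamma$ be reduced of height $c$. To each pair of descending edges $s,t$ at $\Gamma$ one can assign a homotopy class $[s,t]$ of paths from $\Gamma_s$ to $\Gamma_t$ in $K_{c-1}$, so that:

1. $[s,t][t,u]=[s,u]$;
2. if $s,t$ are disjoint and $\Gamma_{st}$ has height less than $c$, then $[s,t]$ is the class of the path $\Gamma_s,\Gamma_{st},\Gamma_t$.

*Proof.* A diffeomorphism that is isotopic to the identity and preserves a reduced chart is isotopic to the identity through such diffeomorphisms. So the descending edges at $\Gamma$ are isotopy classes of saddles of a fixed representative.

Call the path in (2) $p(s,t)$. Suppose that all corners of a system $(\Gamma;s,t,u)$ other than $\Gamma$ have height less than $c$. Then its three squares at $\Gamma_{stu}$ show that
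$$p(s,t)\,p(t,u)\simeq p(s,u)\quad\text{in }K_{c-1}.\tag{$*$}$$

For $u,u'\in A$, define $[u,u']$ by concatenating the paths $p$ along an edge path in $A$. This is well defined by $(*)$, since $A$ is simply connected.

For a descending $s$ and $v\in A$, choose $u\in A(s)$ and put $[s,v]=p(s,u)[u,v]$. By Lemma 3.6 and $(*)$, this does not depend on $u$. It agrees with the first definition when $s\in A$. Now put $[s,t]=[s,v][t,v]^{-1}$, which gives (1).

Let $s,t$ be as in (2). Each touches at most one dumbbell inside $L$, so some dumbbell is untouched. Every face of $(\Gamma;s,t)$ inside $L$ is adjacent to $L$. Lemma 3.2 therefore gives a saddle $u$ from $L$ to that dumbbell, disjoint from $s$ and $t$. It belongs to both $A(s)$ and $A(t)$, and creates no circle at any corner. So $(*)$ applies and gives (2). ∎

### 4.2 The retraction

**Proposition 4.3.** The complex $K_0$ is simply connected.

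*Proof.* By Proposition 3.5, a loop in $K_0$ is null-homotopic in some $K_c$. So it suffices to construct a retraction $r:K_c\to K_{c-1}$ for each $c\ge1$.

For each vertex $\Gamma$ of height $c$, choose a descending edge $v_\Gamma$ and let $r(\Gamma)$ be its other end. Send a descending edge $s$ at $\Gamma$ to a path in the class $[v_\Gamma,s]$. Send a level edge $(\Gamma;s)$ to a path in the class
$$[v_\Gamma,u]\cdot(\Gamma_u;s)\cdot[u,v_{\Gamma_s}],\qquad u\in A(s),$$
where the last factor is taken at $\Gamma_s$. For adjacent $u,u'\in A(s)$, the squares $(\Gamma_u;s,u')$ and $(\Gamma_{u'};s,u)$ lie in $K_{c-1}$. With Lemma 4.2, they show that $u$ and $u'$ give the same class. Since $A(s)$ is connected, the class does not depend on $u$. It is also compatible with reversing the edge.

Call a square of $K_c$ *good* if $r$ sends its boundary to a null-homotopic loop. We must show that all squares are good. A system with three saddles and all corners in $K_c$ has six squares, forming a cube. If five of them are good, so is the sixth.

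Squares in $K_{c-1}$ and those of Lemma 4.1 are good. Any other square can be written $(\Gamma;s,t)$, with $\Gamma$ reduced of height $c$ and each of $s,t$ descending or level.

*Case 1: $s,t$ are descending and $\Gamma_{st}$ has height less than $c$.* This is Lemma 4.2.

*Case 2: $s$ is level and $t$ is descending.* If $t$ is inside $L$, then $t\in A(s)$ and the square is good by the definition of $r$. Otherwise choose $u\in A(s)$ disjoint from $t$, and consider the cube $(\Gamma;s,t,u)$. The square $(\Gamma;s,u)$ has just been treated. The squares $(\Gamma;t,u)$ and $(\Gamma_s;t,u)$ fall under Case 1. The remaining two lie in $K_{c-1}$.

*Case 3: $s,t$ are descending and $\Gamma_{st}$ has height $c$.* The chart $\Gamma_s$ has $c-1$ circles in all, so $t$ must split off a circle. Hence $s$ and $t$ join the same two components of $\Gamma$, and all circles of $\Gamma_{st}$ are essential.

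We find a saddle $u$, disjoint from $s$ and $t$, from an untouched dumbbell to a point of $L$ that lies on a circle of $\Gamma_{st}$.

- If $s,t$ are outside $L$, some interval of $L$ lies on a circle of $\Gamma_{st}$. We let $u$ start there and run inside $L$.
- If they are inside $L$, they join $L$ to the same side of one dumbbell. The new circle bounds the face enclosed by $s$, $t$, an interval of that dumbbell and an interval of $L$. This circle is essential, so the face contains another dumbbell, and we take $u$ in this face.

In the cube $(\Gamma;s,t,u)$, the square opposite to ours lies in $K_{c-1}$. The other four fall under Case 1, based at $\Gamma$ or at $\Gamma_{st}$.

*Case 4: $s,t$ are level.* We have excluded the squares of Lemma 4.1, so all four corners have the same circles. Let $R'$ be the face of $(\Gamma;s,t)$ inside $L$ and adjacent to $L$.

Suppose first that $R'$ has a tip. Lemma 3.2 gives a saddle $u$ in $R'$ from $L$ to a dumbbell. In the cube $(\Gamma;s,t,u)$, the square opposite to ours lies in $K_{c-1}$, and the other four fall under Case 2.

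Suppose now that $R'$ has no tip. Let $Q\ne L$ be a component of $\Gamma\cup s\cup t$ adjacent to $R'$. It is not a tree. If it had only one independent cycle, its outer boundary would be that cycle. Surgery along the saddles on the cycle would then produce a new circle, which is impossible. So $Q$ has two independent cycles, and consists of one dumbbell together with $s$ and $t$.

A face containing a tip of $Q$ contains one or two such tips. By Lemma 3.2 it has another dumbbell on its boundary. Choose a saddle $w$ in that face, from an interval of $\Gamma$ on a cycle of $Q$ to this dumbbell. All corners of $(\Gamma;s,t,w)$ have the same circles.

For each of the other five squares of this cube, the graph inside $L$ has at most one independent cycle. For the four squares that involve $w$, this is because $w$ ends on an untouched dumbbell. For $(\Gamma_w;s,t)$, it is because surgery along $w$ cuts a cycle of $Q$. These five squares are therefore covered by the first part of Case 4, and ours is good. ∎

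## 5 Stabilizers

### 5.1 The alternating tuple

In this subsection $S$ is the disc, $n\ge2$, and $\rho$ is the tuple $(a,b,a,b,\dots)$. Put $H=H(\rho)$, $k=\lfloor n/2\rfloor$ and
$$E=\langle\sigma_1^3,x_1,\dots,x_{n-2}\rangle.$$
The element $x_i$ fixes every tuple with $g_i=g_{i+2}$. A half twist permutes the pairs
$$(a,b)\mapsto(aba^{-1},a)\mapsto(b,aba^{-1})\mapsto(a,b).\tag{$**$}$$
Hence $E\subseteq H$.

Since $ab$ fixes $\Delta_0$, there is no marked boundary point for even $n$, and there is one for odd $n$. A circle-free chart thus consists of $k$ dumbbells and, for odd $n$, one *ray* from a puncture to the boundary. Its complement is connected, so the labelling is determined by the underlying arcs.

Let $\Gamma_0$ consist of the segments $P_{2i-1}P_{2i}$ for $i\le k$. For odd $n$, add a ray from $P_n$ that crosses $f_n$ once and misses the other $f_i$. The fundamental group of the complement is generated by the loops $f_{2i-1}f_{2i}$, whose images fix $\Delta_0$. Also, $a\Delta_0$ is adjacent to $\Delta_0$. So $\Gamma_0$ is a chart.

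Let $Z\subseteq\mathrm{Br}_n$ be the stabilizer of the isotopy class of this arc system.

**Lemma 5.1.** We have $Z\cap H\subseteq E$, and $Z\cap H$ maps onto the braid group $\mathrm{Br}_k$ of the dumbbells.

*Proof.* Collapsing the dumbbells gives a surjection $Z\to\mathrm{Br}_k$, whose kernel is generated by the commuting half twists $\sigma_{2i-1}$. We have
$$x_1x_2=\sigma_1^{-1}(\sigma_2\sigma_1\sigma_3\sigma_2)\sigma_3^{-1},$$
and the middle factor is the standard crossing of the first two dumbbells. In the same way, the elements $y_i=x_{2i-1}x_{2i}$ with $i<k$ lie in $Z\cap E$ and map to the standard generators of $\mathrm{Br}_k$.

So every element of $Z$ has the form $\bigl(\prod_i\sigma_{2i-1}^{e_i}\bigr)y$ with $y\in\langle y_1,\dots,y_{k-1}\rangle$. By $(**)$, it lies in $H$ exactly when all $e_i$ are divisible by $3$. Finally, each $\sigma_{2i-1}^3$ is conjugate to $\sigma_1^3$ by a product of the $y_j$. ∎

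A *bridge* is a matching arc that joins punctures on different components of $\Gamma_0$ and is otherwise disjoint from $\Gamma_0$.

**Lemma 5.2.** The half twist along a bridge between two dumbbells is conjugate under $Z\cap H$ to $x_1$. The half twist along a bridge that ends on the ray is conjugate under $Z\cap H$ to $x_{n-2}$.

*Proof.* The group $\mathrm{Br}_k$ is transitive on arcs between two collapsed dumbbells. The ways in which such an arc can end at a puncture of a dumbbell differ by powers of the half twist along that dumbbell. By Lemma 5.1, we may therefore assume that the first half twist is
$$h(p,q)=\sigma_1^p\sigma_3^q\,\sigma_2\,\sigma_3^{-q}\sigma_1^{-p}.$$
This lies in $H$ exactly when the second and third entries of $\sigma_1^{-p}\sigma_3^{-q}\cdot(a,b,a,b)$ agree. By $(**)$, this means $q\equiv p+1\pmod3$. Conjugating by a power of $\sigma_3^3$, we reach $h_p=h(p,p+1)$.

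Now $h_{-1}=x_1$ and $h_0=x_2$. Conjugation by $\sigma_1\sigma_3$ sends $h_p$ to $h_{p+1}$ and fixes $y_1=h_{-1}h_0$. Therefore $y_1=h_ph_{p+1}=h_{p+1}h_{p+2}$ for all $p$, which gives $y_1^{-1}h_py_1=h_{p+2}$. Conjugation by $\sigma_1^3\sigma_3^3$ sends $h_p$ to $h_{p+3}$. So all the $h_p$ are conjugate under $Z\cap H$.

For a bridge ending on the ray, cut the disc along the ray. The group $\mathrm{Br}_k$ is transitive on arcs from the boundary point $P_n$ to a collapsed dumbbell. So we may assume that the half twist is $\sigma_{n-2}^p\sigma_{n-1}\sigma_{n-2}^{-p}$. By $(**)$ we have $p\equiv-1\pmod3$, and the claim follows. ∎

**Lemma 5.3.** Every vertex of $K_0$ lies in the $E$-orbit of $\Gamma_0$.

*Proof.* We first show that $K_0$ is connected using only saddles between different components. Let $s$ join opposite sides of an arc $X$. Together with the interval $I\subset X$ between its ends, it forms a closed curve enclosing exactly one tip of $X$. By Lemma 3.2, the enclosed face also contains a dumbbell, and there is a saddle $w$ from $I$ to it. The other three sides of the square spanned by $s$ and $w$ are surgeries between different arcs. With Proposition 3.7, this proves the claim.

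It now suffices to show that $(\Gamma_0)_s\in E\,\Gamma_0$ when $s$ joins different components of $\Gamma_0$. Contract $s$ to a point, obtaining a cross with four legs. At least three legs end at punctures. Name the ends north, east, south and west, so that the last three are punctures.

Any two adjacent legs form a component of $\Gamma_0$ or of $(\Gamma_0)_s$. Lift the cross to $\tilde S$. By Lemma 3.1, the east and west cusps are both the endpoint of its Farey edge that differs from the south cusp. So the east–west diagonal is a matching arc, and it is isotopic to a bridge.

One of the two half twists along this diagonal moves the east puncture through the north side and the west puncture through the south side. It carries the arcs north–east and south–west to the arcs north–west and south–east. Thus this half twist or its inverse carries $\Gamma_0$ to $(\Gamma_0)_s$. It lies in $E$ by Lemmas 5.1 and 5.2. ∎

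### 5.2 Proof of the main results

**Theorem 5.4.** For every $n\ge2$, the Hurwitz stabilizer of the $n$-tuple $(a,b,a,b,\dots)$ is generated by $\sigma_1^3,x_1,\dots,x_{n-2}$.

*Proof.* Let $\beta\in H$. By Lemma 5.3, there is $e\in E$ with $\beta\Gamma_0=e\Gamma_0$. Then $e^{-1}\beta$ lies in $Z\cap H$, which is contained in $E$ by Lemma 5.1. ∎

**Theorem 5.5.** The Hurwitz stabilizer of every tuple of conjugates of $a$ is finitely presented. So is $\mathrm{Br}(\pi)$, for every $\pi$ as in Section 1.1.

*Proof.* Each of these groups is of the form $H(\rho)$. On the sphere, $\rho$ is surjective by Theorem 2.3. The group acts on $K_0$, which is connected and simply connected by Propositions 3.7 and 4.3. We may discard the squares of Lemma 4.1. Every remaining cell comes from a circle-free chart with at most two saddles, and there are finitely many such graphs up to the mapping class group.

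Fix one of these graphs, and consider all pairs formed by a monodromy $\rho'$ and a $\rho'$-equivariant labelling. On the sphere, conjugate so that a chosen region has label $\Delta_0$. The distance of any other label from $\Delta_0$ is at most the number of crossings needed to reach its region. Since $T$ is locally finite with finite vertex stabilizers, each generator of $\pi_1(S^\circ)$ has finitely many possible images. There are also finitely many orbits of regions. So there are finitely many such pairs.

It follows that $H(\rho)$ has finitely many orbits of cells, and that the stabilizer of a cell has finite index in the stabilizer of its graph in the mapping class group. For a vertex, the latter is, up to finite index, the product of the mapping class groups of the compact complementary surfaces. It is therefore finitely presented. For an edge it is, up to finite index, a quotient of such a product, so it is finitely generated. Theorem 2.2 concludes the proof. ∎

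### 5.3 Applications

Let $\pi$ have $n=12d$ singular fibres. Choose a disc containing its critical values, with a basis as in Theorem 2.3.

**Corollary 5.6.** The group $\mathrm{Br}(\pi)$ is generated by the images of $\sigma_1^3,x_1,\dots,x_{n-2}$.

*Proof.* An element of $\mathrm{Br}(\pi)$ is represented by a braid that conjugates the tuple by some element of $G$. Pushing the complementary disc along a loop $\gamma$ gives a braid that is trivial on the sphere and conjugates the tuple by $\rho(\gamma)^{\pm1}$. Since $\rho$ is surjective, we can correct the representative so that it fixes the tuple. Now apply Theorem 5.4. ∎

Let $\mathcal W_d$ be the space of Weierstrass fibrations
$$y^2=z^3-3pz+2q,$$
where $p,q$ are binary forms of degrees $4d,6d$ and $p^3-q^2$ has $12d$ distinct roots. Following the roots along a loop based at $\pi\in\mathcal W_d$ defines a homomorphism $\pi_1(\mathcal W_d)\to\mathrm{Br}(\pi)$. Its image was computed in [Lö1]. We give a short direct construction of the loops we need.

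**Proposition 5.7.** The homomorphism $\pi_1(\mathcal W_d)\to\mathrm{Br}(\pi)$ is surjective.

*Proof.* The space $\mathcal W_d$ is connected, so we may choose the base point. In an affine coordinate take $p=1$ and $q=Mq_0$, where $q_0$ is a generic monic polynomial of degree $k=6d$ and $M$ is large. This fibration is pulled back by $q$ from a family with two nodal fibres, at $\pm1$, and monodromy $(a,b)$. In a suitable basis its tuple is alternating and $q^{-1}([-1,1])=\Gamma_0$. We use three kinds of loops, all of which keep the fibre at infinity fixed.

1. Braiding the roots of $q_0$ gives a subgroup of $Z\cap H$ that maps onto $\mathrm{Br}_k$.
2. Move $p$ through polynomials of degree at most one that vanish at no root of $q_0$. Let $p(r)$ wind once around zero for one root $r$, and zero times for the others. The two critical values near $r$ are approximately $r\pm p(r)^{3/2}/(Mq_0'(r))$. So this loop gives the cube of the half twist along one dumbbell.
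3. With $p=1$, move one critical value of the polynomial $q$ towards $1$, avoiding $[-1,1]$ and the other critical values. Let it go once around $1$ and return. This gives the half twist along a bridge, or its inverse.

The first two kinds generate $Z\cap H$, by the proof of Lemma 5.1. By Lemma 5.2, the third then gives the half twists along all bridges, including all the $x_i$. Corollary 5.6 concludes the proof. ∎

**Corollary 5.8.** Let $\mu$ be a matching arc of $\pi\in\mathcal W_d$. There is a path in $\mathcal W_d$, starting at $\pi$, at whose limit exactly two critical values collide along $\mu$.

*Proof.* The third construction above gives such a path for one matching arc. By Proposition 5.7, it suffices to show that $\mathrm{Br}(\pi)$ is transitive on matching arcs.

Choose a standard basis whose first two loops are adapted to $\mu$. After a conjugation the tuple is $(a,a,g_3,\dots,g_n)$. Lift its entries to conjugates of $a$ in $\mathrm{Br}_3$. Their product is central with exponent sum $12d$, so
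$$g_3\cdots g_n=a^{-2}(ab)^{6d}.$$
This braid is positive, because $(ab)^3=a^2ba^2b$. By Theorem 2.4, the tuples obtained from two matching arcs differ by Hurwitz moves on the last $n-2$ entries. After these moves, the mapping class that takes one basis to the other lies in $\mathrm{Br}(\pi)$ and takes one arc to the other. ∎

## References

[Br] K. S. Brown, *Presentations for groups acting on simply-connected complexes*, J. Pure Appl. Algebra 32 (1984).

[Ce] J. Cerf, *La stratification naturelle des espaces de fonctions différentiables réelles et le théorème de la pseudo-isotopie*, Publ. Math. IHÉS 39 (1970).

[Do] S. K. Donaldson, *Polynomials, vanishing cycles and Floer homology*, in Mathematics: Frontiers and Perspectives, AMS, 2000.

[Du] M. J. Dunwoody, *The accessibility of finitely presented groups*, Invent. Math. 81 (1985).

[HT] A. Hatcher and W. Thurston, *A presentation for the mapping class group of a closed orientable surface*, Topology 19 (1980).

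[HW] A. Hatcher and N. Wahl, *Stabilization for mapping class groups of 3-manifolds*, Duke Math. J. 155 (2010).

[Ja] F. Jackson, *How large is the braid monodromy of low-genus Lefschetz fibrations?*, preprint.

[KMMW] S. Kamada, Y. Matsumoto, T. Matumoto and K. Waki, *Chart description and a new proof of the classification theorem of genus one Lefschetz fibrations*, J. Math. Soc. Japan 57 (2005).

[Lö1] M. Lönne, *On bifurcation braid monodromy of elliptic fibrations*, Topology 45 (2006).

[Lö2] M. Lönne, *Hurwitz stabilisers of some short redundant Artin systems for the braid group $Br_3$*, preprint, 2004.

[MP] M. Magee and D. Puder, *Matrix group integrals, surfaces, and mapping class groups I: $U(n)$*, Invent. Math. 218 (2019).

[Mo] B. Moishezon, *Complex surfaces and connected sums of complex projective planes*, with an appendix by R. Livné, Lecture Notes in Math. 603, Springer, 1977.

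[Or1] S. Yu. Orevkov, *On the Hurwitz action on quasipositive factorizations of 3-braids*, arXiv:1409.4726.

[Or2] S. Yu. Orevkov, *Criterion of Hurwitz equivalence for quasipositive factorizations of 3-braids*, arXiv:1501.00269.

[Re] S. Resteghini, *Free products and the isomorphism between standard and dual Artin groups*, arXiv preprint, 2024.
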